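\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Randomized Query Complexity of\\ Monotone Bipartite Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nontrivial monotone property of bipartite graphs with parts of sizes $m\le n$, and let $p\le 1/2$ be the critical probability of $f$ or of its dual. We prove that its bounded-error randomized query complexity satisfies
\[
R(f)=\widetilde\Omega\left(\frac{(mn)^{2/3}}{p^{1/3}}\cdot\min\left\{(mp)^{2/15},\,(mnp)^{2/33}\right\}\right).
\]
The first factor is the 2005 bound of O'Donnell, Saks, Schramm and Servedio, and the second is new.

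For $m=n$ and $p\le n^{-1/6}$ the bound reads $\widetilde\Omega(n^{22/15}p^{-1/5})$. This is polynomially larger than the $\Omega(n^{3/2})$ bound of Sun and Wang whenever $p\le n^{-1/6-\varepsilon}$. At $p=n^{-1/2}$, where the earlier methods stop at $n^{3/2}$, it gives $\widetilde\Omega(n^{47/30})$.

For $n\ge m^{6/5}$ we obtain $\widetilde\Omega(m^{4/5}n^{2/3})$ for every property, whatever its critical probability. The main tool is a second-order form of the Schramm--Steif revealment argument.
\end{abstract}

{\bf keywords:} Randomized Query Complexity, Monotone Graph Properties, Critical Probability, Revealment.

\section{Introduction}

\subsection{Randomized Query Complexity}
A randomized decision tree for $f:\{0,1\}^N\to\{0,1\}$ reads input bits one at a time, choosing each from its coins and the earlier answers. The \emph{randomized query complexity} $R(f)$ is the least depth of such a tree that is correct with probability at least $2/3$ on every input. Lower bounds on $R(f)$ also apply, up to a constant, to the expected cost of zero-error algorithms. The notation $\widetilde\Omega$ hides powers of $\log n$.

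\subsection{Monotone Bipartite Graph Properties}
We view a bipartite graph as an $m\times n$ Boolean matrix with $m\le n$. A \emph{bipartite graph property} is a Boolean function of the matrix that is invariant under permutations of the rows and of the columns. It is \emph{monotone} if adding edges never decreases it, and \emph{nontrivial} if it is not constant. Containing a given subgraph is the basic example.

The \emph{critical probability} $p_c$ is the density at which a random bipartite graph has the property with probability $1/2$. The dual property $1-f(\neg x)$ has the same complexity and critical probability $1-p_c$. So we assume $p_c\le 1/2$.

The randomized Aanderaa--Karp--Rosenberg conjecture says that every nontrivial monotone property of $n$-vertex graphs needs $\Omega(n^2)$ queries. Its bipartite form asks for $\Omega(mn)$.

\subsection{Related Work}
Kulkarni and Podder \cite{kp} proved quantum lower bounds for subgraph containment, including one in terms of the critical probability, and pointed to the randomized problem as open. Aaronson, Ben-David, Kothari, Rao and Tal \cite{abkrt} have since proved the optimal quantum bound $\Omega(n)$ for all nontrivial monotone graph properties.

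The randomized conjecture has been attacked in two ways. The first is graph packing. After work of Yao \cite{yao} and King \cite{king}, it gave Hajnal's bound $\Omega(n^{4/3})$ \cite{hajnal}, a logarithmic improvement by Chakrabarti and Khot \cite{ck}, and Gr\"oger's $\Omega(n^{3/2})$ for subgraph containment \cite{groger}. Very recently Sun and Wang \cite{sw} reached $\Omega(n^{3/2})$ for all graph properties, and $\Omega(\max\{n,m\sqrt n\})$ for bipartite ones.

The second uses random graphs at the critical probability. Friedgut, Kahn and Wigderson \cite{fkw} proved the zero-error bound $\Omega(\min\{n/p_c,\,n^2/\log n\})$. The inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) \cite{osss} gives $\Omega(N^{2/3}p_c^{-1/3})$ for monotone transitive functions of $N$ bits. At $p_c=n^{-1/2}$, both of these bounds are again $n^{3/2}$.

We follow the second route. The OSSS bound uses symmetry only to ensure that every bit is read with the same small probability, called the \emph{revealment}. Examples of Benjamini, Schramm and Wilson \cite{bsw} show that revealment alone cannot give a better exponent. We use the full symmetric groups to control the probability of reading \emph{two} entries, and feed this into an extension of the Fourier argument of Schramm and Steif \cite{ss}.

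\subsection{Our Results}
\begin{theorem}\label{thm:main}
Every nontrivial monotone property $f$ of $m\times n$ bipartite graphs, with $m\le n$ and $p_c\le1/2$, satisfies
\[
R(f)=\widetilde\Omega\left((mn)^{2/3}p_c^{-1/3}\cdot\min\left\{(mp_c)^{2/15},\,(mnp_c)^{2/33}\right\}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:square}
If $m=n$ and $p_c\le n^{-1/6}$, then $R(f)=\widetilde\Omega(n^{22/15}p_c^{-1/5})$. In particular, if $p_c\le n^{-1/6-\varepsilon}$ then $R(f)=\widetilde\Omega(n^{3/2+\varepsilon/5})$.
\end{corollary}
For $p_c=n^{-\gamma}$ with $1/6<\gamma<7/12$, this is polynomially larger than each of $n^{3/2}$, $n/p_c$ and $n^{4/3}p_c^{-1/3}$.

\begin{corollary}\label{cor:unbalanced}
If $n\ge m^{6/5}$, then every nontrivial monotone bipartite property has $R(f)=\widetilde\Omega(m^{4/5}n^{2/3})$.
\end{corollary}
This improves on both \cite{sw} and \cite{osss} when $n=m^a$ and $6/5<a<12/5$.

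\begin{corollary}\label{cor:graphs}
Let $f$ be a nontrivial monotone property of graphs on $2n$ vertices. Suppose the random $n\times n$ bipartite graph of density $p\le n^{-1/6}$ has $f$ with probability at least $1/2$. Then $R(f)=\widetilde\Omega(n^{22/15}p^{-1/5})$.
\end{corollary}

These results fall short of the conjecture. They also do not improve the exponent $3/2$ for \emph{every} property: square properties with $p_c\ge n^{-1/6}$ remain, as do graph properties outside Corollary~\ref{cor:graphs}.

The plan of the proof is as follows. Fix a random input except for a small fraction $s$ of its entries. This multiplies the total influence by about $s$. If the revealment stays the same, the OSSS inequality therefore gains a factor $1/s$. The danger is that the fixed entries steer the algorithm towards a few particular entries. We show that this would give a low-degree function concentrated on inputs where a given entry is read. We then rule out such a function by showing that the algorithm rarely meets its Fourier sets in anything more than a star. An algorithm could still follow vertices of unusual degree, so we hide these among decoy vertices.

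\subsection*{Organization}
Section~\ref{sec:prelims} collects tools. Section~\ref{sec:dist} defines the hard distribution. Section~\ref{sec:second} proves the bound for low-degree functions, and Section~\ref{sec:noise} deduces that restrictions preserve revealment. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelims}
Throughout, $n$ is large, $N=mn$ and $L=\ln n$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. The parameter $p$ is at most $3/4$, and $Q$ denotes the set of entries an algorithm reads.

Under a product measure, $\Inf_e(f)$ is the probability that resampling bit $e$ changes $f$. When all bits have density $p$, put $\chi_e=(x_e-p)/\sqrt{p(1-p)}$ and $\chi_S=\prod_{e\in S}\chi_e$, and expand $h=\sum_S\hat h(S)\chi_S$. Let $\Av_S$ average over the bits in $S$, and define $\partial_e$ by
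\[h=\Av_eh+\chi_e\,\partial_eh,\]
with $\partial_eh$ independent of $x_e$. Put $\partial_S=\prod_{e\in S}\partial_e$. All norms are $L^2$ norms. If $h$ has degree at most $k$, then $\sum_e\|\partial_eh\|^2\le k\|h\|^2$.

\begin{lemma}[OSSS \cite{osss}]\label{lem:osss}
Let $X,X'$ be independent samples from a product measure. If a randomized tree computes $f$ with error at most $\epsilon$, then
\[\Pr[f(X)\ne f(X')]\le\sum_e\Pr[e\in Q]\,\Inf_e(f)+2\epsilon .\]
\end{lemma}

\begin{lemma}[after O'Donnell and Servedio \cite{os}]\label{lem:os}
Let the entries be independent with densities $p_e\le2p$. If a tree computes a monotone $f$ with error at most $n^{-10}$, then every set $F$ of entries satisfies
\[\sum_{e\in F}\Inf_e(f)\lesssim\sqrt{p\,\E|Q\cap F|}+n^{-8}.\]
\end{lemma}
\begin{proof}
By monotonicity the sum equals $2\E[f\sum_{e\in F}(X_e-p_e)]$. Replace $f$ by the output, at a cost of $O(n^{-8})$. Unread entries now contribute zero. The sum over read entries is a martingale with second moment at most $2p\,\E|Q\cap F|$.
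\end{proof}

\begin{lemma}[Change of measure]\label{lem:tilt}
\emph{(a)} Suppose two processes reveal bits in sequence, and after the same history give the next bit densities $q_i$ and $q_i'$, both $(1+o(1))p$. If always $|q_i-q_i'|\le p/L$ and $\sum_i(q_i-q_i')^2\lesssim p/L^2$, then $\Pr'[\mathcal B]\lesssim\Pr[\mathcal B]+n^{-100}$ for every event $\mathcal B$.

\emph{(b)} Draw at most $r/2$ bits without replacement from a string of length $r$ with $d$ ones, $0<d<r$. Each outcome is at most $O(1)$ times as likely as under independent draws of density $d/r$.
\end{lemma}
\begin{proof}
(a) Step $i$ multiplies the $L$-th moment of the likelihood ratio by at most $\exp(O(L^2(q_i-q_i')^2/p))$. So this moment is $O(1)$, and H\"older's inequality gives $\Pr'[\mathcal B]\lesssim\Pr[\mathcal B]^{1-1/L}$.

(b) For $t$ draws containing $i$ ones, the ratio of the two probabilities is
\[\Pr[\mathrm{Bin}(r-t,d/r)=d-i]\big/\Pr[\mathrm{Bin}(r,d/r)=d]=O(1).\qedhere\]
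\end{proof}

\begin{lemma}\label{lem:sparse}
Let the entries of $X$ be independent with densities at most $2p$. With probability at least $1-n^{-100}$, all $\alpha\in[0,1]^m$ and $\beta\in[0,1]^n$ satisfy
\[\sum_{u,c}\alpha_u\beta_cX_{uc}\lesssim p\|\alpha\|_1\|\beta\|_1+L(\|\alpha\|_1+\|\beta\|_1).\]
\end{lemma}
\begin{proof}
For $0/1$ vectors, use Chernoff's inequality and a union bound. For general vectors, integrate over their level sets.
\end{proof}

\begin{lemma}[Mass on one slice]\label{lem:slice}
Let $g$ be a Hilbert-space-valued function of $r$ bits of density $p$, where $rp\ge L^{10}$. If $|d-rp|\lesssim L\sqrt{rp}$, then
\[\E\big[\|g(x)\|^2\,\one(|x|=d)\big]\lesssim\frac{L}{\sqrt{rp}}\Big(\|g\|^2+\sum_b\|\partial_bg\|^2\Big).\]
\end{lemma}
\begin{proof}
Let $A_t$ be the root mean square of $g$ on the slice $|x|=t$. Put $w=\lfloor\sqrt{rp}/L\rfloor$ and let $d\le t<d+w$. Couple consecutive slices by turning on a random zero. This gives
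\[(A_{t+1}-A_t)^2\lesssim\frac1{rp}\,\E\Big[\sum_b\|\partial_bg(x)\|^2\ \Big|\ |x|=t\Big].\]
Also $A_d^2\le\frac2w\sum_tA_t^2+2w\sum_t(A_{t+1}-A_t)^2$. The probabilities of these $w$ slices agree up to a constant factor, so multiplying by $\Pr[|x|=d]$ finishes the proof.
\end{proof}

The last tool bounds a martingale by its square function under an arbitrary bounded weight. Its proof is a Bellman function argument.

\begin{lemma}[Weighted martingales]\label{lem:mart}
In a Hilbert space, let $M_0=0$ and $M_i=P_iM_{i-1}+d_i$, where $P_i$ is an $\F_{i-1}$-measurable contraction, $d_i$ is $\F_i$-measurable and $\E[d_i\mid\F_{i-1}]=0$. For a bounded stopping time $\tau$ and any random variable $0\le W\le n$,
\[\E\big[W\|M_\tau\|^2\big]\lesssim L\cdot\E\Big[(W+n^{-100})\sum_{i\le\tau}\big(\|d_i\|^2+\E[\|d_i\|^2\mid\F_{i-1}]\big)\Big].\]
\end{lemma}
\begin{proof}
Let $H_i=\E[W\mid\F_i]+n^{-100}$ and $B_i=H_i^{1-1/L}$. These agree up to a constant factor. Condition on $\F_{i-1}$, and put $y=B_i/B_{i-1}$ and $r=(1-1/L)^{-1}$. We have $\E y^r=1$ and $y^r\ge y+(r-1)y\ln y$. Hence $\E y+\frac1L\E[y\ln y-y+1]\le1$. Since $y\ln y-y+1\ge(y-1)^2/(2y+2)$,
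\[\E\Big[B_i+\frac1{2L}\,\frac{(B_i-B_{i-1})^2}{B_i+B_{i-1}}\Big]\le B_{i-1}.\]
Write $z=P_iM_{i-1}$. The cross term of $\E[B_i\|z+d_i\|^2]$ equals
\[2\E\big[(B_i-B_{i-1})\langle z,d_i\rangle\big]\le\E\Big[\frac{(B_i-B_{i-1})^2}{2L(B_i+B_{i-1})}\|z\|^2+2L(B_i+B_{i-1})\|d_i\|^2\Big].\]
Thus $\E[B_i\|M_i\|^2]\le B_{i-1}\|M_{i-1}\|^2+3L\,\E[(B_i+B_{i-1})\|d_i\|^2]$. Sum over $i\le\tau$ and replace $B$ by $H$.
\end{proof}

\section{The Hard Distribution}\label{sec:dist}
Put
\[\kappa=\min\{(mp_c)^{1/5},(Np_c)^{1/11}\},\qquad\delta=L^{-10}\Big(\frac{\kappa^2}{Np_c}\Big)^{1/3},\qquad T=\delta N.\]
Theorem~\ref{thm:main} says that $R(f)=\widetilde\Omega(T)$. Until Section~\ref{sec:proof} we assume $\kappa\ge L^{20}$, and we suppose for contradiction that $R(f)\le cT/L^6$ for a small constant $c$. Define $s,j,\sigma,k$ by
\[s=L^{10}/\kappa,\qquad j=\lceil20L\rceil,\qquad(1-\sigma)^j=1-s,\qquad k=\lceil L^2/\sigma\rceil.\]
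These choices give $s\le L^{-10}$, $\delta\ge1/n$, and
\begin{equation}\label{eq:params}
\delta\kappa^3\le1,\qquad mp_c\ge\kappa^5,\qquad k\lesssim\kappa/L^7,\qquad\delta\sqrt{p_cT}=\kappa/L^{15}.
\end{equation}

\paragraph{The algorithm.}
We identify a vertex $v$ with its \emph{line}, that is, its row or column. The length of this line is $n_v$. We modify an optimal algorithm in three steps.
\begin{enumerate}
\item Reduce its error to $n^{-10}$, and let it never repeat a query.
\item Once it has asked for $n_v/L^5$ entries of a line $v$, \emph{complete} the line: read all its remaining entries consecutively.
\item Run the result on a uniformly random relabeling of the rows and columns.
\end{enumerate}
The final algorithm makes at most $T$ queries, and its law is invariant under relabeling. A line is \emph{light} until its completion begins. At most $\delta n_v$ of the lines crossing $v$ are ever completed. So while $v$ is light, at most $2n_v/L^5$ of its entries have been read.

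\paragraph{The input.}
Give each vertex $v$ an integer \emph{level} $\ell_v\in[-4L,4L]$. Each nonzero level is given to $s^2m+O(1)$ rows and to $s^2n+O(1)$ columns. The entries of $X$ are independent, with
\[\Pr[X_{uc}=1]=p+\ell_u\sqrt{p/n_u}+\ell_c\sqrt{p/n_c}=(1+o(1))p.\]
Fix such an assignment of levels. By monotonicity and continuity, we can choose $p\in[p_c/2,3p_c/2]$ so that $\Pr[f(X)=1]=1/2$. This equality is used only in Section~\ref{sec:proof}. All earlier statements remain valid if the levels of boundedly many vertices are changed.

Vertices of level $0$ are \emph{ordinary}, and the others are \emph{decoys}. Decoys form an $O(Ls^2)=O(L^{-19})$ fraction of each side. An entry is ordinary if both its endpoints are. Let $x$ be the matrix of ordinary entries. They are independent with density $p$. For an ordinary vertex $v$, let $x_v$ be its line in $x$. The \emph{deviation} of $x_v$ is the distance of its number of ones from the mean, in units of $\sqrt{pn_v}$. We call $x_v$ \emph{typical} if its deviation is at most $3L$.

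We use Lemma~\ref{lem:tilt}(a) in the following form.
\begin{itemize}
\item[$(*)$] Changing by $O(L\sqrt{p/n_v})$ the densities of $O(n_v/L^5)$ adaptively chosen entries of a line $v$ increases any probability by at most a constant factor, plus $O(n^{-100})$.
\end{itemize}
This covers the entries of $v$ that are read while $v$ is light, and also the entries where $v$ crosses decoys.

Finally, put $\Delta=\delta^2+L\delta/(s^2mp)$. Then $\Delta\ge n^{-2}$, and \eqref{eq:params} gives
\begin{equation}\label{eq:Delta}
L^3k^3\Delta\lesssim\delta .
\end{equation}

\begin{lemma}[Reading one entry or two]\label{lem:prior}
\begin{enumerate}
\item[(a)] Every entry $e$ has $\Pr[e\in Q]\lesssim\delta$.
\item[(b)] If $e$ is an ordinary entry of the line $v$ and $y$ is typical, then $\Pr[e\in Q\mid x_v=y]\lesssim\delta$.
\item[(c)] Let $v$ be a line of any level and $e$ an ordinary entry not on it. Let $a$ be the entry of $v$ that shares a vertex with $e$. Let $b\ne a$ be an entry of $v$ whose other endpoint is ordinary. Then $\Pr[b,e\in Q\mid X_a,X_b]\lesssim\Delta$.
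\end{enumerate}
\end{lemma}
\begin{proof}
For ordinary $e$, part (a) follows from symmetry. In general, whether $e\in Q$ is settled while both lines of $e$ are still light. So $(*)$ lets us change their levels to $0$.

For (b), the probability does not depend on $y_e$. By symmetry we may take the rest of $y$ to be uniform given its number of ones. Lemma~\ref{lem:tilt}(b) and $(*)$ then reduce (b) to (a).

For (c), let $v$ be a row, and consider the values $X_b=i$ and $X_a=i'$. Put $\pi_1=p$ and $\pi_0=1$. Let $g\gtrsim s^2m$ be the number of rows with the same level as $v$. For such a row $u$, let $\alpha_u$ be its number of read entries of value $i$, divided by $2n\pi_i$. Put $\alpha_u=0$ for the other rows. Except with probability $n^{-100}$, all $\alpha_u\le1$. Let $\beta_c$ be the fraction of column $c$ that is read.

We have $\|\beta\|_1\le\delta n$. Whether an entry is read is independent of its value, so (a) gives $\E\|\alpha\|_1\lesssim g\delta$. Averaging over the $\Theta(g\cdot n\cdot mn)$ symmetric choices of $(v,b,e)$,
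\[\Pr[b,e\in Q,\ X_b=i,\ X_a=i']\lesssim\frac{\pi_i}{gn}\,\E\sum_{u,c}\alpha_u\beta_c\one(X_{uc}=i').\]
For $i'=0$ this is $O(\pi_i\delta^2)$. For $i'=1$, Lemma~\ref{lem:sparse} bounds it by $O(\pi_i(p\delta^2+L\delta/n+L\delta/g))$. Divide by $\pi_i\pi_{i'}$. If $v$ is a column, exchange $m$ and $n$ in this calculation and use $m\le n$.
\end{proof}

\section{A Second-Order Revealment Bound}\label{sec:second}
In this section all functions are functions of $x$. Call $\psi$ \emph{tame} if $\|\psi\|\le1$ and, for every ordinary line $v$,
\[\E\big[\psi^2\,\one(x_v\text{ has deviation at least }2L)\big]\le n^{-100}.\]

\begin{theorem}\label{thm:second}
If $\psi$ is tame and has degree at most $k$, then every ordinary entry $e_0$ satisfies
\[\E\big[\one(e_0\in Q)\,\psi(x)^2\big]\lesssim\delta\|\psi\|^2+n^{-90}.\]
\end{theorem}

We first set up notation and prove four lemmas. For the rest of this section, entries and lines are ordinary unless stated otherwise. Let $\F_0$ contain the coins and all the other entries. Let $a_i$ be the $i$-th entry read, let $Q_i=\{a_1,\dots,a_i\}$, and let $\F_i$ add their values to $\F_0$. Let $\tau_e$ be the time just before $e$ is read, or the final time if $e$ is never read. The event $e\in Q$ belongs to $\F_{\tau_e}$.

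For a function $h$ and a family $\mathcal A$ of sets of entries, define the random function
\[h_i^{\mathcal A}=\sum_{S\subseteq Q_i,\ S\in\mathcal A}\chi_S(x)\,\Av_{Q_i}\partial_Sh .\]
Here $\chi_S(x)$ is a number known at time $i$, and $h_i^{\mathcal A}$ is a function of the unread entries. If $\mathcal A$ contains all sets, we get $h_i$, the restriction of $h$ by the answers so far. In general we keep only the Fourier sets whose intersection with $Q_i$ lies in $\mathcal A$. This bookkeeping is in the spirit of Zhandry's recording of queries \cite{zhandry}. With $a=a_i$, the definition gives
\begin{equation}\label{eq:rec}
h_i^{\mathcal A}=\Av_ah_{i-1}^{\mathcal A}+\chi_a(x)\,(\partial_ah)_{i-1}^{\mathcal A/a},\qquad\mathcal A/a=\{S\not\ni a:S\cup\{a\}\in\mathcal A\}.
\end{equation}
Put $\mathcal A_e=\{S\in\mathcal A:S\cup\{e\}\notin\mathcal A\}$.

\begin{lemma}[Truncation]\label{lem:trunc}
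Let $\mathcal A$ be nonempty and closed under subsets, and let $h$ have degree at most $k$. At any stopping time $\tau$,
\[\E\|h_\tau-h_\tau^{\mathcal A}\|^2\le4k\sum_e\E\Big[\one(e\in Q)\,\big\|(\partial_eh)_{\tau_e}^{\mathcal A_e}\big\|^2\Big].\]
\end{lemma}
\begin{proof}
Let $r_i=h_i-h_i^{\mathcal A}$, $a=a_i$ and $G_i=(\partial_ah)_{i-1}^{\mathcal A_a}$. Then $r_0=0$, and \eqref{eq:rec} gives
\[r_i=\Av_ar_{i-1}+\chi_a(x)\,(\partial_ar_{i-1}+G_i).\]
Use the potential $\Phi(r)=\sum_S(k+|S|)\hat r(S)^2$. Given $\F_{i-1}$, the mean of $\Phi(r_i)$ is $\Phi(\Av_ar_{i-1})+\Phi(\partial_ar_{i-1}+G_i)$. To each coefficient of the second term apply
\[w(y+z)^2\le(w+1)y^2+w(w+1)z^2,\qquad w=k+|S|<2k.\]
The weight $w+1$ is exactly the weight of $S\cup\{a\}$ in $\Phi(r_{i-1})$. So the mean is at most $\Phi(r_{i-1})+4k^2\|G_i\|^2$. Sum over $i$ and use $\Phi(r)\ge k\|r\|^2$.
\end{proof}

Taking $\mathcal A=\{\emptyset\}$ gives a bound of Schramm--Steif type. We will take the family $\mathcal S$ of \emph{stars}, meaning sets contained in one line, including $\emptyset$.

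Write $g^v_i$ for the truncation of $g$ to the family of subsets of the line $v$, and $g_i^\emptyset$ for its truncation to $\{\emptyset\}$. When $v$ is understood, put $J_g(y)=\E[g^2\mid x_v=y]$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|g_i^v\|^2\le\E[J_g(x_v)\mid\F_i].
\end{equation}
Call $g$ \emph{good} for $v$ if $\E[g^2\one(x_v\text{ is not typical})]\lesssim n^{-100}$. If $\psi$ is tame and $|S|\le3$, then $\partial_S\psi$ is good for every line. To see this, enlarge the event that $x_v$ is not typical to an event that ignores the entries in $S$ and still forces deviation at least $2L$. Multiplication by its indicator commutes with the contraction $\partial_S$.

In the next two lemmas, $e$ is an entry not on the line $v$, the entry $a$ of $v$ is the one sharing a vertex with $e$, and $g$ is good for $v$.

\begin{lemma}[Light lines]\label{lem:light}
Let $b\ne a$ be an entry of $v$ and let $A\subseteq\{a,b\}$. Let $\rho$ be either $\tau_b$ or the time just before $v$ is completed. Let $\mathcal B$ be an event on which $b,e\in Q$, the line $v$ is light at time $\rho$, and $A\cap Q_\rho=\emptyset$. Then
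\[\E\Big[\one_{\mathcal B}\prod_{a'\in A}(1+\chi_{a'}^2)\cdot\E[J_g(x_v)\mid\F_\rho]\Big]\lesssim\Delta\|g\|^2+n^{-100}.\]
\end{lemma}
\begin{proof}
We may stop $\rho$ when $v$ ceases to be light. Consider the process in which the entries of $v$ read up to time $\rho$ come from a fixed string $y$, and all other entries are fresh. By Bayes' rule, the left side is the average over $y$ of $J_g(y)$ times the mean of $\one_{\mathcal B}\prod_{A}(1+\chi_{a'}^2)$ in this process.

On $\mathcal B$ the entries of $A$ are fresh, and for fresh values the product has mean at most $4$. So atypical $y$ contribute $O(n^{-100})$.

Now let $y$ be typical. Every run coincides with one of the four runs in which the values at $a$ and $b$ are prescribed in advance. These four runs do not depend on the fresh values at $a$ and $b$. So it suffices to show that $\Pr[b,e\in Q]\lesssim\Delta$ in each of them.

By symmetry, we may take $y$ outside $\{a,b\}$ to be uniform given its number of ones. At most $2n_v/L^5$ answers come from $y$. Lemma~\ref{lem:tilt}(b) and $(*)$ let us replace them by independent bits of density $p$. Lemma~\ref{lem:prior}(c) now applies.
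\end{proof}

A completed line shows the algorithm its degree. This is where the decoys are needed.

\begin{lemma}[Completed lines]\label{lem:complete}
With the sum taken over the entries $b\neq a$ of $v$,
\[\E\big[\one(v\text{ is completed},\ e\in Q)\,J_g(x_v)\big]\lesssim L^2\Delta\Big(\|g\|^2+\sum_b\|\partial_bg\|^2\Big)+n^{-100}.\]
\end{lemma}
\begin{proof}
Discard atypical $x_v$ and condition on $x_a$. By symmetry, the probability of the event given $x_v$ depends only on the number $d$ of ones in $x_v$ outside $a$. Call it $P(d)$. Apply Lemma~\ref{lem:slice} to $g$ as a function of these bits, with values in $L^2$ of the other lines. After averaging over $x_a$, it remains to prove
\[\sum_dP(d)/\sqrt{pn_v}\lesssim L\Delta,\]
where $d$ runs over the values arising from typical $x_v$.

For each such $d$ there is a level $\ell$ such that, if $v$ is given level $\ell$, the count equals $d$ with probability $\gtrsim1/\sqrt{pn_v}$. Given the count, these entries have the same law at every level. The entries where $v$ crosses decoys are handled by $(*)$. So, up to a constant factor and an error $O(n^{-99})$, the sum is at most
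\[\sum_\ell\Pr\nolimits_{\ell_v=\ell}[v\text{ is completed},\ e\in Q\mid X_a].\]
There are $O(L)$ levels, and each term is $O(\Delta)$ by Lemma~\ref{lem:prior}(c).
\end{proof}

\begin{lemma}[Leaving the stars]\label{lem:leave}
Let $\psi$ be as in Theorem~\ref{thm:second}, let $e$ be an entry, and let $h$ be $\psi$ or $\partial_e\psi$. Then
\[\E\Big[\one(e\in Q)\,\big\|h_{\tau_e}^{\mathcal S_e}\big\|^2\Big]\lesssim L^3\Delta k\|h\|^2+n^{-95}.\]
\end{lemma}
\begin{proof}
Write $e=(u_0,c_0)$. For a row $u\ne u_0$, let $\mathcal T_u$ consist of the subsets of row $u$ that contain an entry other than $(u,c_0)$. Define $\mathcal T_c$ for columns $c\ne c_0$ in the same way. The union of these families is $\mathcal S_e$. Only the singletons disjoint from $e$ are counted twice. Hence
\[h^{\mathcal S_e}=\sum_{u\ne u_0}h^{\mathcal T_u}+\sum_{c\ne c_0}h^{\mathcal T_c}-\sum_{b\cap e=\emptyset}h^{\{\{b\}\}}.\]
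By \eqref{eq:rec}, each of the three sums has the form required in Lemma~\ref{lem:mart}. We apply that lemma with $W=\one(e\in Q)$ and $\tau=\tau_e$. Its terms weighted by $n^{-100}$ total $O(n^{-97})$.

In the last sum, reading $b$ produces an increment of norm at most $|\chi_b|\,\|\partial_bh\|$. By Lemma~\ref{lem:prior}(c), this sum contributes $O(L\Delta\sum_b\|\partial_bh\|^2)$.

The first two sums are symmetric, so consider the rows. For this sum we treat the completion of a row $u\ne u_0$ as a single step of the filtration. Fix $u$ and put $a=(u,c_0)$. Below, $b$ runs over the entries of $u$ other than $a$, and we omit additive errors, which total $O(n^{-95})$. The term $h^{\mathcal T_u}$ receives increments of three kinds.

\medskip\noindent{\sf Case 1:} an entry $b$ is read while $u$ is light.

The increment is $\chi_b(\partial_bh)^u_{\tau_b}$. By \eqref{eq:jensen} and Lemma~\ref{lem:light} with $A=\{b\}$, it adds $O(\Delta\|\partial_bh\|^2)$ to the weighted square function.

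\medskip\noindent{\sf Case 2:} the entry $a$ is read while $u$ is light.

The increment is $\chi_aY_{\tau_a}$, where $Y=(\partial_ah)^u-(\partial_ah)^\emptyset$. The process $Y$ is again of the form in Lemma~\ref{lem:mart}, with increments $\chi_b(\partial_b\partial_ah)^u_{\tau_b}$. Apply that lemma up to time $\tau_a$, with weight
\[(1+\chi_a^2)\,\one(e\in Q,\ a\text{ is read while }u\text{ is light}).\]
Then apply \eqref{eq:jensen} and Lemma~\ref{lem:light} with $A=\{a,b\}$. The contribution is $O(L\Delta\sum_b\|\partial_b\partial_ah\|^2)$, which is $O(L\Delta\sum_b\|\partial_bh\|^2)$.

\medskip\noindent{\sf Case 3:} the row $u$ is completed, between times $\rho$ and $\rho'$.

Let $g=h-\Av_{u\setminus\{a\}}h$. Then $h^{\mathcal T_u}=g^{\mathcal T_u}$, $\partial_bg=\partial_bh$, and $\|g\|^2\le\sum_b\|\partial_bh\|^2$. Also $g$ is good for $u$, since $h$ is good and the subtracted term depends on just one entry of $u$.

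At time $\rho'$ the whole row has been read. The terms $S=\emptyset$ and $S=\{a\}$ of $g^u_{\rho'}$ therefore vanish, and $g^{\mathcal T_u}_{\rho'}=g^u_{\rho'}$. So the increment is $d=g^u_{\rho'}-\E[g^u_{\rho'}\mid\F_\rho]$. By \eqref{eq:jensen},
\[\|d\|^2+\E[\|d\|^2\mid\F_\rho]\lesssim J_g(x_u)+\E[J_g(x_u)\mid\F_\rho].\]
Lemma~\ref{lem:complete}, and Lemma~\ref{lem:light} with $A=\emptyset$, bound the contribution by $O(L^2\Delta\sum_b\|\partial_bh\|^2)$.

\medskip
Summing over all rows, the weighted square function is $O(L^2\Delta k\|h\|^2)$. Lemma~\ref{lem:mart} costs one more factor of $L$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:second}.}
Let $e_0=(u,c)$ and $\tau=\tau_{e_0}$. The quantity to be bounded equals $\E[\one(e_0\in Q)\|\psi_\tau\|^2]$. A star remains a star after adding $e_0$ exactly when it lies in row $u$ or in column $c$. Therefore
\[\psi_\tau=\big(\psi_\tau^u+\psi_\tau^c-\psi_\tau^\emptyset\big)+\psi_\tau^{\mathcal S_{e_0}}+\big(\psi_\tau-\psi_\tau^{\mathcal S}\big).\]
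By \eqref{eq:jensen} and Lemma~\ref{lem:prior}(b),
\[\E\big[\one(e_0\in Q)\|\psi^u_\tau\|^2\big]\le\E\big[\one(e_0\in Q)J_\psi(x_u)\big]\lesssim\delta\|\psi\|^2+n^{-100}.\]
The same holds for $\psi^c_\tau$. For $\psi_\tau^\emptyset$, use $\|\psi^\emptyset_\tau\|\le\|\psi\|$ and Lemma~\ref{lem:prior}(a).

By Lemma~\ref{lem:leave}, the middle term contributes $O(L^3\Delta k\|\psi\|^2+n^{-95})$. By Lemmas~\ref{lem:trunc} and~\ref{lem:leave}, the last term contributes at most a constant times
\[k\sum_e\big(L^3\Delta k\|\partial_e\psi\|^2+n^{-95}\big)\lesssim L^3\Delta k^3\|\psi\|^2+n^{-90}.\]
Now use \eqref{eq:Delta}.\hfill$\Box$

\section{Revealment under Random Restrictions}\label{sec:noise}
Let $Z$ contain each ordinary entry independently with probability $s$. Let $\omega$ consist of $Z$ and the values of the ordinary entries outside $Z$. Given $\omega$, the free entries are those in $Z$ and those touching a decoy. Put $w_\omega(e)=\Pr[e\in Q\mid\omega]$.

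\begin{lemma}\label{lem:flat}
There is a constant $C$ such that $\E\,(w_\omega(e)-C\delta)_+\lesssim n^{-10}$ for every entry $e$.
\end{lemma}
\begin{proof}
{\sf Case 1:} $e$ is ordinary.

Let $\mathcal X$ be the event that every line of $x$ has deviation at most $L$. It fails with probability $e^{-\Omega(L^2)}$. Put $W(x)=\one_{\mathcal X}(x)\Pr[e\in Q\mid x]$. Let $U$ be the noise operator that resamples each ordinary entry with probability $\sigma$, so $U\chi_S=(1-\sigma)^{|S|}\chi_S$. Let $\lambda$ be the largest eigenvalue of the positive semidefinite operator $\sqrt W\,U\sqrt W$.

We first show that $\lambda\lesssim\delta$. Take a unit eigenvector $\zeta$ for $\lambda$, and put $\varphi=\sqrt W\zeta$. Then
\[\|\varphi\|\le1,\qquad\|U\varphi\|^2\le\langle\varphi,U\varphi\rangle=\lambda,\qquad\E[W(U\varphi)^2]=\lambda^2.\]
Suppose some line of $x$ has deviation at least $2L$. By Bernstein's inequality, the noise moves $x$ into $\mathcal X$ with probability $e^{-\Omega(L^2)}$. Since $\varphi$ is supported on $\mathcal X$, Cauchy--Schwarz gives $(U\varphi)^2\le e^{-\Omega(L^2)}U(\varphi^2)$ at such $x$.

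Let $\psi$ be the part of $U\varphi$ of degree at most $k$. Then $\|U\varphi-\psi\|\le(1-\sigma)^k\le e^{-L^2}$, so $\psi$ is tame. Theorem~\ref{thm:second} gives $\lambda^2\lesssim\delta\lambda+n^{-90}$. Hence $\lambda\le C_1\delta$ for a constant $C_1\ge1$.

Next we show that
\begin{equation}\label{eq:moment}
\E\big[(\Av_ZW)^{j+1}\big]\le\lambda^j .
\end{equation}
The argument is of the kind used for Sidorenko's inequality \cite{ls}. Write $Z=Z_1\cup\dots\cup Z_j$, where the $Z_i$ are independent random sets of density $\sigma$. Let $x^0=x$, and obtain $x^i$ from $x^{i-1}$ by resampling $Z_i$. Then
\[\E\prod_{i=0}^jW(x^i)=\big\langle\sqrt W,(\sqrt W\,U\sqrt W)^j\sqrt W\big\rangle\le\lambda^j.\]
Now condition on the $Z_i$ and on the entries outside $Z$, and suppose $\bar w=\Av_ZW>0$. Let $\nu$ be the law with density $W/\bar w$. Draw $y^0$ from $\nu$, and obtain $y^i$ from $y^{i-1}$ by resampling $Z_i$ from its conditional law under $\nu$. Each $y^i$ has law $\nu$. Comparing the densities of the two chains and using Jensen's inequality,
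\[\E\prod_{i=0}^jW(x^i)=\bar w\,\E\prod_{i=1}^j(\Av_{Z_i}W)(y^i)\ge\bar w\exp\Big(\sum_{i=1}^j\E_\nu\ln\Av_{Z_i}W\Big).\]
For $G=\Av_{Z_i}W$ we have $\E_\nu\ln G=\E[G\ln G]/\bar w\ge\ln\bar w$. So the right side is at least $\bar w^{j+1}$, which proves \eqref{eq:moment}.

By Markov's inequality, $\Pr[\Av_ZW>3C_1\delta]\le3^{-j}/\delta\le n^{-10}$. Finally, $w_\omega(e)-\Av_ZW$ is nonnegative and has mean $e^{-\Omega(L^2)}$.

\medskip\noindent{\sf Case 2:} $e$ touches a decoy.

Change the levels of the endpoints of $e$ to $0$. This affects only free entries, and whether $e\in Q$ is settled while both lines of $e$ are light. So $(*)$, applied given $\omega$, yields
\[w_\omega(e)\lesssim\E[w^+_{\omega^+}(e)\mid\omega]+n^{-100}.\]
Here $w^+$ refers to the new levels, and $\omega^+$ extends $\omega$ to the entries that have become ordinary. Apply Case 1 to $w^+$ and use the convexity of $t\mapsto t_+$.
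\end{proof}

\section{Lower Bounds for Monotone Properties}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:main}.}
{\sf Case 1:} $\kappa<L^{20}$.

Take an algorithm with error $n^{-10}$ and $t=O(L\cdot R(f))$ queries, and relabel its input at random. At density $p_c$, each entry is read with probability at most $t/N$. Lemmas~\ref{lem:osss} and~\ref{lem:os} give $1\lesssim(t/N)\sqrt{p_ct}$. So $t\gtrsim N^{2/3}p_c^{-1/3}$, which is the claim up to logarithms.

\medskip\noindent{\sf Case 2:} $\kappa\ge L^{20}$.

We derive a contradiction from the assumption made in Section~\ref{sec:dist}.

First we check that $f$ stays nearly balanced given $\omega$. Let $g(x)=\E[f\mid x]$, and let $h$ be the part of $g$ of degrees $1$ to $k$. Let $\tau$ be the final time. The function $h_\tau^\emptyset$ has mean zero, so $|\E[h\mid\F_\tau]|\le\|h_\tau-h_\tau^\emptyset\|$. Lemma~\ref{lem:trunc} with $\mathcal A=\{\emptyset\}$ and Lemma~\ref{lem:prior}(a) give
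\[\E\|h_\tau-h_\tau^\emptyset\|^2\lesssim\delta k^2\|h\|^2.\]
The output is $\F_\tau$-measurable and differs from $f$ with probability at most $n^{-10}$. Therefore
\[\|h\|^2=\E[fh]\lesssim\big(k\sqrt\delta+n^{-5}\big)\|h\|,\]
and $\|h\|=o(1)$ by \eqref{eq:params}. It follows that
\[\E\big(\E[f\mid\omega]-\tfrac12\big)^2=\sum_{S\ne\emptyset}(1-s)^{|S|}\hat g(S)^2\le\|h\|^2+(1-s)^k=o(1).\]

Now apply Lemma~\ref{lem:osss} to the restriction $f_\omega$ and average over $\omega$. The left side is $1/2-o(1)$. By Lemma~\ref{lem:flat},
\[1\lesssim\delta\cdot\E\sum_{e\text{ free}}\Inf_e(f_\omega)=\delta\Big(s\sum_{e\text{ ordinary}}\Inf_e(f)+\sum_{e\text{ not ordinary}}\Inf_e(f)\Big).\]
There are $O(Ls^2N)$ entries that are not ordinary. By Lemma~\ref{lem:prior}(a), the algorithm reads $O(Ls^2T)$ of them in expectation. Apply Lemma~\ref{lem:os} to both sums and use \eqref{eq:params}:
\[1\lesssim\delta s\sqrt{LpT}+n^{-8}\lesssim L^{-9/2}.\]
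This is a contradiction. Hence $R(f)\gtrsim T/L^6$, and $T=L^{-10}N^{2/3}p_c^{-1/3}\kappa^{2/3}$.\hfill$\Box$

\subsection*{Proof of Corollary~\ref{cor:square}.}
For $m=n$, we have $(np_c)^{2/15}\le(n^2p_c)^{2/33}$ exactly when $p_c\le n^{-1/6}$. Theorem~\ref{thm:main} then gives $n^{4/3}p_c^{-1/3}(np_c)^{2/15}=n^{22/15}p_c^{-1/5}$.\hfill$\Box$

\subsection*{Proof of Corollary~\ref{cor:unbalanced}.}
The bound in Theorem~\ref{thm:main} decreases as $p_c$ grows. So it is at least $\min\{m^{4/5}n^{2/3},(mn)^{8/11}\}$. The first term is the smaller one when $n\ge m^{6/5}$.\hfill$\Box$

\subsection*{Proof of Corollary~\ref{cor:graphs}.}
Split the vertices into two halves and fix all pairs inside each half to be absent. The restriction is a nontrivial monotone bipartite property with critical probability at most $p$. Apply Corollary~\ref{cor:square}.\hfill$\Box$

\section{Conclusion \& Open Ends}\label{sec:open}
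We improved the OSSS bound for monotone bipartite properties by a polynomial factor whenever $mp_c$ is polynomially large. For square properties with $p_c\le n^{-1/6-\varepsilon}$, this passes the exponent $3/2$. Two obstacles stand between this and an improvement for all graph properties.

\begin{question}
Can Theorem~\ref{thm:second} be extended to higher degrees by truncating to unions of several stars? This seems to be what critical probabilities above $n^{-1/6}$ require. One would have to hide unusual codegrees as well as unusual degrees.
\end{question}

\begin{question}
Does Corollary~\ref{cor:square} hold for ordinary graph properties, with $p_c$ defined by $G(n,p)$? There an algorithm can concentrate its queries on the pairs inside a neighborhood, and Lemma~\ref{lem:prior}(c) fails.
\end{question}

\end{document}
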